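\documentclass{article}

\usepackage{amssymb,amsmath}
\usepackage[text={130mm,220mm},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\smt}{smt}
\newcommand{\done}{\hfill\ensuremath{\Box}}
\newenvironment{proof}{\begin{trivlist}\item\textbf{Proof}\ }{\done\end{trivlist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{predefn}[thm]{Definition}
\newenvironment{defn}{\begin{predefn}\upshape}{\end{predefn}}

\title{The $k$-Steiner ratio of rectilinear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy
\maketitle

\begin{abstract}
A Steiner tree is $k$-restricted if each of its full components has at most
$k$ terminals. In the rectilinear plane, the worst-case relative cost of this
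restriction is of order $1/k$. In general metric spaces it is of order
$1/\log k$. We determine the order in rectilinear space of every dimension
$d \geq 3$: it is $1/\log k$, with constants independent of $d$. We also show
that the cost in dimension $d$ is at least $1 - O(1/d)$ times the exact value
found by Borchers and Du for general metric spaces, uniformly in $k$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

The Steiner problem asks for a shortest network joining a finite set of
points, called terminals. A standard way to approximate such a network is to
assemble it from small pieces, each joining at most $k$ terminals, with
different pieces attached to one another only at terminals. This idea
underlies the algorithms of Zelikovsky~\cite{Zel}, of Berman and
Ramaiyer~\cite{BeRa}, and of Byrka, Grandoni, Rothvo{\ss} and
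Sanit\`a~\cite{BGRS}.

Something is lost by using small pieces. In a metric space $X$, the length may
go up by a factor of as much as $1 + \eps_k(X)$, say. The reciprocal of this
factor is the \emph{$k$-Steiner ratio} of $X$. For $k = 2$ it is the classical
Steiner ratio, which compares Steiner trees with spanning trees.

Two cases are completely understood. Borchers and Du~\cite{BoDu}, sharpening a
bound of Du, Zhang and Feng~\cite{DZF}, proved that the supremum of
$\eps_k(X)$ over all metric spaces is $1/\kappa(k)$, where $\kappa$ is the
piecewise linear function interpolating $\log_2$ at the powers of $2$. The
rectilinear plane $\ell_1^2$ behaves far better. Hwang~\cite{Hwa} showed that
its full components can be taken to have a very special shape. Building on
this, Berman and Ramaiyer~\cite{BeRa} and Borchers, Du, Gao and
Wan~\cite{BDGW} established that $\eps_k(\ell_1^2) = 1/(2k - 1)$ for
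$k \geq 4$.

Which of these two behaviours occurs in $\ell_1^d$ for a fixed $d \geq 3$? As
far as I know, this has remained open. The extremal examples of Borchers and
Du are tree metrics, so they embed isometrically in rectilinear spaces, but
only in dimensions that grow with $k$. Nor is it enough to embed them with
small constant distortion, since the effect to be detected tends to zero as
$k \to \infty$.

We answer the question by proving that for all $d \geq 3$ and $k \geq 2$,
\[
\frac{c}{\log_2 k} \leq \eps_k(\ell_1^d) \leq \frac{1}{\kappa(k)}
\qquad\text{and}\qquad
\eps_k(\ell_1^d) \geq \Bigl(1 - \frac{C}{d}\Bigr) \frac{1}{\kappa(k)},
\]
where $c, C > 0$ are absolute constants (Theorems~\ref{thm:three}
and~\ref{thm:high}). The upper bound is that of Borchers and Du; the two lower
bounds are our contribution. So the plane is exceptional. To come within a
factor $1 + \eps$ of the optimum, pieces with about $1/(2\eps)$ terminals
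suffice in the plane, whereas $2^{\Theta(1/\eps)}$ terminals are needed in
dimension three. Moreover, a single finite dimension comes as close as we
please to the worst metric space, for all $k$ simultaneously. For $k = 2$, the
second bound already follows from the cross-polytope example of Graham and
Hwang~\cite{GrHw}.

We do not find the exact value of $\eps_k(\ell_1^d)$ for any $d \geq 3$, and
we have made no attempt to optimize $c$ or $C$.

Both proofs measure length one coordinate at a time. After the definitions
(Section~\ref{sec:defs}), we build a self-similar configuration in $\ell_1^3$
(Section~\ref{sec:config}). Counting crossings with pieces of coordinate
planes shows that a network pays for each local departure from one particular
tree (Section~\ref{sec:walls}), and a $k$-restricted network must depart from
it often (Section~\ref{sec:three}). The argument in high dimension is
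independent of this. It combines a result on flows in trees
(Section~\ref{sec:flows}) with an embedding of the Borchers--Du tree in which
distant edges share a coordinate (Sections~\ref{sec:binary}
and~\ref{sec:high}).

\paragraph*{Conventions} We write $\ell_1^d$ for $\R^d$ with the metric
$\sum_i |x_i - y_i|$. All trees are finite, and $k$ is always an integer
greater than $1$. Sets of terminals are finite and have at least two elements.

\section{Restricted Steiner trees}
\label{sec:defs}

Here we fix the terminology, recall the general upper bound, and describe how
rectilinear length will be counted.

\begin{defn}
Let $P$ be a set of \demph{terminals} in a metric space $X$. A \demph{Steiner
tree} for $P$ is a tree $N$ whose vertex set contains $P$, together with a map
$\gamma$ from its vertex set to $X$ that is the identity on $P$. Its
\demph{length} $\len(N)$ is the sum, over all edges $ww'$, of the distance
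from $\gamma(w)$ to $\gamma(w')$. Cutting $N$ at every terminal divides it
into subtrees, its \demph{full components}. It is \demph{$k$-restricted} if
each full component contains at most $k$ terminals.
\end{defn}

The map $\gamma$ need not be injective. Deleting a leaf that is not a terminal
does not increase the length or enlarge a full component, so we always assume
that every leaf is a terminal.

Let $\smt(P)$ be the infimum of the lengths of the Steiner trees for $P$, and
$\smt_k(P)$ the infimum over the $k$-restricted ones. Put
\[
\eps_k(X) = \sup_{P \subseteq X} \frac{\smt_k(P)}{\smt(P)} - 1,
\qquad
\kappa(k) = r - 1 + \frac{k}{2^r}
\quad\text{where } r = \lfloor \log_2 k \rfloor.
\]

\begin{thm}[Borchers and Du~\cite{BoDu}] \label{thm:BD}
Every metric space $X$ satisfies $\eps_k(X) \leq 1/\kappa(k)$. \done
\end{thm}

\begin{lemma} \label{lemma:mono}
$\eps_k(\ell_1^d) \leq \eps_k(\ell_1^{d + 1})$.
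\end{lemma}

\begin{proof}
Projection onto a coordinate hyperplane does not increase distances. So for a
subset $P$ of that hyperplane, neither $\smt(P)$ nor $\smt_k(P)$ is affected
by the extra dimension.
\end{proof}

Let $N$ be a Steiner tree in $\ell_1^d$. Regard it as a topological tree, and
extend $\gamma$ affinely along the edges. A point $p \in N$ lies \demph{over}
a set $A \subseteq \R^d$ if $\gamma(p) \in A$. Given a coordinate function
$\xi$ (or the negative of one) and a Borel set $A$, the \demph{$\xi$-length
over $A$} is
\[
\int_\R \#\{ p \in N : \gamma(p) \in A,\ \xi(\gamma(p)) = t \} \, dt.
\]
This is a measure in $A$, and $\len(N)$ is the sum of the total masses of the
$d$ measures obtained from the $d$ coordinates. That identity is the Crofton
formula for the $1$-norm (see Leinster~\cite[Section~7]{Lei}), of which we
need only the elementary case of a segment. It produces lower bounds because a
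path on which $\xi \circ \gamma$ takes two given values also takes every value
between them.

\section{A self-similar configuration}
\label{sec:config}

Our configuration in $\ell_1^3$ is made of long segments carrying short legs.
Most legs end in a terminal, but every third leg ends in a small copy of the
whole arrangement. Fix
\[
b = 20000, \qquad m = 3b + 1, \qquad \lambda = \frac{1}{100}, \qquad
\delta = \frac{20}{b} = \frac{1}{1000},
\]
and a number $n \geq 1$ of generations.

We define a rooted tree of coordinate systems on $\R^3$, called
\demph{frames}. The root, of generation $0$, is the standard system. A frame
$(x, y, z)$ of generation less than $n - 1$ has $b$ children, namely
\begin{equation} \label{eq:child}
(x', y', z') = b\,(y - \lambda,\ z,\ x - i)
\qquad (i = 3, 6, \ldots, 3b).
\end{equation}
A frame $v$ of generation $j$ has \demph{scale} $\sigma(v) = b^{-j}$, so the
scales in each generation sum to $1$. When discussing $v$ we use its own
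coordinates $(x, y, z)$. Lengths so measured are converted to true lengths by
multiplying by $\sigma(v)$.

The \demph{sites} of $v$ are the integers $1, \ldots, m$. Each has a
\demph{tip} $p_i$ and a signed coordinate $u_i$:
\[
\begin{array}{c|ccc}
i \bmod 3 & 1 & 2 & 0 \\ \hline
p_i & (i, -\lambda, 0) & (i, 0, \lambda) & (i, \lambda, 0) \\
u_i & -y & z & y
\end{array}
\]
Call $i$ a \demph{branch site} if $v$ has children and $3$ divides $i$. In
that case $p_i$ is the origin of the child~\eqref{eq:child}. Let $P$ consist
of the origin $o$ of the root and the tips of all non-branch sites of all
frames.

\begin{lemma} \label{lemma:upper}
$\smt(P) \leq L$, where $L = nm(1 + \lambda)$.
\end{lemma}

\begin{proof}
In each frame, take the segment from $(0, 0, 0)$ to $(m, 0, 0)$ and the $m$
segments from $(i, 0, 0)$ to $p_i$. The union over all frames is connected and
contains $P$, and the lengths of the segments sum to $L$.
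\end{proof}

The \demph{box} of $v$ is $B_v = [0, m + 20] \times [-20, 20]^2$. In the
coordinates of $v$, the box of the child at site $i$ satisfies
\begin{equation} \label{eq:box}
|x - i| \leq \delta, \qquad \lambda \leq y < 4, \qquad |z| \leq \delta.
\end{equation}
Thus the boxes of the children are disjoint subsets of $B_v$. Removing them
from $B_v$ leaves the \demph{territory} $\Omega_v$. Distinct frames have
disjoint territories.

Finally, put $\delta_i = \delta$ if $i$ is a branch site, and $\delta_i = 0$
otherwise (including $i = 0$). The \demph{gaps} of $v$ are the intervals
\[
G_i = (i - 1 + \delta_{i - 1},\ i - \delta_i) \qquad (1 \leq i \leq m).
\]
Their lengths satisfy $1/2 \leq |G_i| \leq 1$ and
$\sum_i (|G_i| + 2\delta_i) = m$.

\section{Walls and chambers}
\label{sec:walls}

Throughout this section, $N$ is an arbitrary Steiner tree for $P$. We bound
its length below by $L - \lambda$, plus a penalty for each frame in which it
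behaves differently from the tree of Lemma~\ref{lemma:upper}.

First we choose surfaces that $N$ crosses as seldom as possible. Fix a frame
$v$, and put $\rho = \max\{|y|, |z|, x - m\}$. The \demph{shell share} of $v$
is the sum of the $x$-length over $B_v \cap \{x > m + 10\}$, the $y$-length
over $B_v \cap \{|y| > 10\}$, and the $z$-length over
$B_v \cap \{|z| > 10\}$. It is at least
\[
\int_{10}^{20} \# \gamma^{-1}\{ x > 0,\ \rho = r \} \, dr.
\]
So we may choose $r \in (10, 20)$ such that the number $q$ of points of $N$
over $\{x > 0,\ \rho = r\}$ is at most a tenth of the shell share. These
points are the \demph{leaks} of $v$.

The $i$th \demph{gap share} is the $x$-length over $B_v \cap \{x \in G_i\}$.
Choose $t_i \in G_i$ such that this share is at least $n_i |G_i|$, where $n_i$
is the number of points of $N$ over the \demph{wall}
$\{x = t_i,\ \rho \leq r\}$. The possible choices form a set of positive
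measure, so we may also require that $t_i$ is not the $x$-coordinate of a
vertex or a leak. When $n_i = 1$, write $a_i$ for the point of $N$ over the
wall. A \demph{fault} of $v$ is either a leak or a wall with $n_i \neq 1$. Let
$f(v)$ be the number of faults.

\begin{lemma} \label{lemma:coarse}
The shell and gap shares of $v$ sum to at least $\sum_i |G_i| + f(v)/2$.
\end{lemma}

\begin{proof}
Let $n_0$ be the number of walls not met by $N$. They cut the set
$\{x > 0,\ \rho \leq r\}$ into $n_0 + 1$ pieces. Each piece after the first
contains a terminal and does not contain $o$. Since $N$ is connected, each
such piece has a leak over its boundary. Hence $n_0 \leq q$. The sum of the
shares is at least
\[
10q + \sum_{i = 1}^m n_i |G_i|
\geq
\sum_{i = 1}^m |G_i| + \frac{1}{2} \#\{i \geq 1 : n_i \geq 2\} + 10q - n_0,
\]
and $10q - n_0 \geq (q + n_0)/2$.
\end{proof}

It remains to account for the legs and for the intervals between the gaps. The
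\demph{chamber} of site $i$ is
\[
K_i = \{ t_i \leq x \leq t_{i + 1},\ \rho \leq r \},
\]
where $t_{m + 1} = \infty$. The \demph{body} of site $i$ is a closed subset of
$N$: for a branch site it is the set of points over the box of the child, and
otherwise it is the single vertex $p_i$. It lies over the interior of $K_i$
and contains every terminal in $K_i$.

Site $i$ is \demph{sealed} if no leak lies over $K_i$ and each wall of $K_i$
is met exactly once. A sealed site $i < m$ is \demph{unsplit} if the path in
$N$ from $a_i$ to $a_{i + 1}$ lies over $K_i$ and avoids the body, and
\demph{split} otherwise. Site $m$ is never split.

\begin{lemma} \label{lemma:sealed}
Let $i$ be a sealed site. Then every component of $\gamma^{-1}K_i$ contains a
point over a wall of $K_i$, and each such point is joined to the body by a
path over $K_i$. If $i$ is split then the paths from $a_i$ and $a_{i + 1}$ can
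be chosen to have at most one point in common.
\end{lemma}

\begin{proof}
The first statement holds because $N$ is connected and $o \notin K_i$. If
$\gamma^{-1}K_i$ is connected then the required paths exist; and when $i$ is
split, we can take an initial and a final part of the path from $a_i$ to
$a_{i + 1}$. Otherwise there are two components, one containing $a_i$ and the
other $a_{i + 1}$. Each is attached to the rest of $N$ at a single point, where
an edge crosses a wall, so each contains a leaf of $N$. That leaf is a
terminal, and therefore belongs to the body.
\end{proof}

We always stop these paths when they first meet the body. Apart from their
endpoints, they then lie over $\Omega_v$.

For $2 \leq i \leq m$, put $K_i^* = K_{i - 1} \cup K_i \cup K_{i + 1}$, where
$K_{m + 1} = \emptyset$. The \demph{share of site $i$} is the $u_i$-length
over
\[
\{0 < u_i < \lambda\} \cap K_i^* \cap \Omega_v
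\]
plus the $x$-length over $\{|x - i| < \delta_i\} \cap K_i \cap \Omega_v$. Site
$1$ has no left neighbour, and borrows one from the parent. If $v$ is the
child of $w$ at site $j$, the \demph{share of site $1$} of $v$ is the
$u_1$-length over
\begin{equation} \label{eq:first}
\bigl( \{0 < u_1 < \lambda\} \cap K_j^*(w) \bigr)
\setminus (K_3 \cup \cdots \cup K_m).
\end{equation}
Here $K_j^*(w)$ is formed in $w$, and everything else in $v$. For the root,
the share of site $1$ is zero.

\begin{lemma} \label{lemma:shares}
$\len(N)$ is at least the sum, over all frames $v$, of $\sigma(v)$ times the
total of the shell, gap and site shares of $v$.
\end{lemma}

\begin{proof}
We check that no length is counted twice. Walls may be ignored, as only
finitely many points lie over them.

Apart from that of site $1$, all shares of $v$ are measured over $\Omega_v$.
Those using $x$-length involve disjoint ranges of $x$. For $y$- and
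$z$-length, the shell share involves values of modulus greater than $10$, and
the site shares values of modulus less than $\lambda$. The sets
$\{0 < y < \lambda\}$ and $\{0 < -y < \lambda\}$ are disjoint. Distinct sites
with the same $u_i$ differ by at least $3$, so use different chambers.

Now consider~\eqref{eq:first}. It lies in $\Omega_w \cup \Omega_v$. In the
coordinates of $w$ it is used for $z$-length with $-\lambda/b < z < 0$, which
occurs in no share of $w$. The other children of $w$ use different chambers of
$w$. In the coordinates of $v$ it is used for $y$-length with
$-\lambda < y < 0$, and the other shares of $v$ of this kind are measured over
$K_3 \cup \cdots \cup K_m$. Lastly, the first sites of the children of $v$ use
$z$-length in the coordinates of $v$.
\end{proof}

Call a site $i \geq 2$ \demph{regular} if it and its neighbouring sites are
sealed. Call site $1$ of $v$ regular if $v$ has no faults and is the child at
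a regular site of its parent.

\begin{lemma} \label{lemma:fine}
The share of a regular site $i$ is at least $\lambda + 2\delta_i$. If the site
is also split then its share is at least $\lambda + 2\delta_i + \lambda/2$.
\end{lemma}

\begin{proof}
First let $i \geq 2$. By the table of tips and~\eqref{eq:box}, we have
$u_i \leq 0$ on the body of site $i - 1$, $u_i \geq \lambda$ on the body of
site $i$, and $u_i \leq \delta$ on the body of site $i + 1$ if there is one.
Lemma~\ref{lemma:sealed} joins the bodies of sites $i - 1$ and $i$ through
$a_i$. This contributes $u_i$-length at least $\lambda$. If $i$ is an unsplit
branch site, the path from $a_i$ to $a_{i + 1}$ contributes $x$-length at
least $2\delta$.

If $i$ is split then Lemma~\ref{lemma:sealed} also joins the bodies of sites
$i$ and $i + 1$ through $a_{i + 1}$, and the two connections can be chosen to
have finite intersection. The share is then at least $2\lambda - \delta$,
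which exceeds $\lambda + 2\delta + \lambda/2$.

Now let $i = 1$, with $v$ the child of $w$ at site $j$. Since $v$ has no
faults, $a_1$ is the only point of $N$ over the boundary of
$D = K_1 \cup \cdots \cup K_m$. By Lemma~\ref{lemma:sealed} for $w$, there is
a simple path over $K_j(w)$ from a wall of $K_j(w)$ to $a_1$. Only its last
point lies over $D$. Using the same lemma, continue one end to the terminal
$p_1$ of $v$, and the other to the tip of site $j - 1$ or $j + 1$ of $w$. Both
of these tips have $z \geq 0$ in the coordinates of $w$, hence $u_1 \leq 0$ in
the coordinates of $v$. This gives $u_1$-length at least $\lambda$
over~\eqref{eq:first}. If site $1$ is split then the connection from $p_1$ to
$p_2$ through $a_2$ gives a further $\lambda$, as before.
\end{proof}

A frame is \demph{defective} if it has a fault or a regular split site.

\begin{propn} \label{propn:penalty}
Every Steiner tree $N$ for $P$ satisfies
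\[
\len(N) \geq L - \lambda + \frac{\lambda}{2} \sum_{v \text{ defective}} \sigma(v).
\]
\end{propn}

\begin{proof}
A fault of $v$ prevents at most two consecutive sites from being sealed. It is
therefore responsible for at most four irregular sites $i \geq 2$ of $v$, for
site $1$ of $v$, and for site $1$ of at most two children of $v$. Every
irregular site arises in this way, except for site $1$ of the root.

The share of an irregular site falls short of $\lambda + 2\delta_i$ by at most
$2\lambda$. In true length, the total shortfall is thus at most
$\lambda + 14\lambda \sum_v \sigma(v) f(v)$. Write $s(v)$ for the number of
regular split sites of $v$. Since
$\sum_i (|G_i| + \lambda + 2\delta_i) = m(1 + \lambda)$,
Lemmas~\ref{lemma:coarse}, \ref{lemma:shares} and~\ref{lemma:fine} give
\[
\len(N) \geq L - \lambda +
\sum_v \sigma(v) \Bigl( \bigl(\tfrac{1}{2} - 14\lambda\bigr) f(v)
+ \tfrac{\lambda}{2} s(v) \Bigr).
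\]
Finally, $\frac{1}{2} - 14\lambda \geq \frac{\lambda}{2}$.
\end{proof}

\section{The ratio in dimension three}
\label{sec:three}

We keep the notation of the last two sections. The remaining step is to show
that a region without defects lies in a single full component.

\begin{lemma} \label{lemma:chain}
Let $v_0, \ldots, v_J$ be non-defective frames, each a child of the one
before, with $J \geq 1$. Then the tip of site $m$ of $v_J$ belongs to the full
component of $N$ that contains the point $a_1$ of $v_1$.
\end{lemma}

\begin{proof}
The point $a_1$ of $v_1$ is interior to an edge, so lies in exactly one full
component. For $j \geq 1$, neither $v_j$ nor its parent has a fault. So every
site of $v_j$ is regular, and none is split. Hence the points
$a_1, \ldots, a_m$ of $v_j$ are joined to one another by paths containing no
terminal, and each set $\gamma^{-1}K_i(v_j)$ is connected.

Suppose that $v_{j + 1}$ is the child of $v_j$ at site $i$, and let $D$ be the
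union of the chambers of $v_{j + 1}$. The simple path from the point $a_i$ of
$v_j$ to the point $a_1$ of $v_{j + 1}$ lies over $K_i(v_j)$, and only its
last point lies over $D$. All terminals in $K_i(v_j)$ are interior to $D$, so
this path contains no terminal either. Finally, the point $a_m$ of $v_J$ is
joined to the tip of site $m$ over a chamber containing no other terminal.
\end{proof}

\begin{thm} \label{thm:three}
For all $d \geq 3$ and $k \geq 2$,
\[
\frac{10^{-8}}{\log_2 k} \leq \eps_k(\ell_1^d)
\leq \frac{1}{\lfloor \log_2 k \rfloor}.
\]
\end{thm}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:BD}. For the lower bound we may
take $d = 3$, by Lemma~\ref{lemma:mono}. Put $J = 1 + \lceil \log_b 2k \rceil$,
let $n$ be a multiple of $J + 1$, and let $N$ be a $k$-restricted Steiner tree
for $P$.

Descend from the root by choosing a child uniformly at random at each step.
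The frame $v$ is visited with probability $\sigma(v)$. Divide the generations
into $n/(J + 1)$ consecutive blocks of size $J + 1$, and let
$v_0, \ldots, v_J$ be the frames visited in one block. Given $v_0$ and $v_1$,
there are $b^{J - 1} \geq 2k$ equally likely choices of $v_J$. By
Lemma~\ref{lemma:chain}, at most $k$ of them make all of $v_0, \ldots, v_J$
non-defective. So each block contains a visit to a defective frame with
probability at least $1/2$, giving
\[
\sum_{v \text{ defective}} \sigma(v) \geq \frac{n}{2(J + 1)}.
\]
By Lemma~\ref{lemma:upper} and Proposition~\ref{propn:penalty},
\[
\frac{\smt_k(P)}{\smt(P)} - 1
\geq
\frac{\lambda}{4(J + 1)m(1 + \lambda)} - \frac{\lambda}{L}.
\]
The last term tends to $0$ as $n \to \infty$. To finish, note that
$J + 1 \leq 3 + \log_b 2k \leq 4\log_2 k$ and
$\lambda/(16m(1 + \lambda)) > 10^{-8}$.
\end{proof}

\begin{cor}
Let $d \geq 3$ and $0 < \eps \leq 1$. The least $k$ such that
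$\smt_k(P) \leq (1 + \eps)\smt(P)$ for every set of terminals
$P \subseteq \ell_1^d$ is $2^{\Theta(1/\eps)}$, with implied constants
independent of $d$. \done
\end{cor}

\section{Flows in cubic trees}
\label{sec:flows}

In high dimension we will make many edges of a tree share one coordinate. To
see that this does not create shortcuts, we need a single flow that nearly
saturates several minimum cuts at once. For one cut, this use of Menger's
theorem is familiar from the theory of parsimony~\cite[Chapter~5]{SeSt}.

In this section $N$ is an abstract \demph{cubic} tree: every vertex is either
a leaf or an \demph{internal} vertex of degree $3$. The distance between two
edges is the least graph distance between an endpoint of one and an endpoint
of the other. For a set $V$ of vertices, $\partial V$ is the set of edges with
exactly one endpoint in $V$. A nonempty connected set $W$ of internal vertices
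has $|\partial W| = |W| + 2$.

\begin{defn}
A set $V$ of vertices is \demph{tight} if it minimizes $|\partial V|$ among
all sets containing exactly the same leaves. A \demph{flow} is an
antisymmetric function from the oriented edges to $[-1, 1]$ whose net value
into each internal vertex is zero.
\end{defn}

\begin{lemma} \label{lemma:half}
Let $V$ be tight and let $W$ be a set of internal vertices. Then at most half
of the edges of $\partial W$ both belong to $\partial V$ and have their
$W$-endpoint in $V$.
\end{lemma}

\begin{proof}
By Menger's theorem, there are $|\partial V|$ edge-disjoint paths from leaves
outside $V$ to leaves in $V$. They define a flow with value $1$ into $V$ along
every edge of $\partial V$. Each of the edges in question carries flow $1$
into $W$, each other edge of $\partial W$ carries at least $-1$, and the total
is $0$.
\end{proof}

\begin{propn} \label{propn:flow}
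Let $(V_i)$ be a finite family of tight sets, and let
$F_i \subseteq \partial V_i$. Suppose that for $i \neq j$, every edge of $F_i$
is at distance greater than $16$ from every edge of $F_j$. Put $\theta_i = 1$
if $|\partial V_i| = 1$, and $\theta_i = 2/3$ otherwise. Then there is a flow
whose value into $V_i$ along each edge of $F_i$ is at least $\theta_i$, for
all $i$.
\end{propn}

\begin{proof}
Identify all the leaves to one vertex. We seek a circulation whose value on
each edge lies in a prescribed interval. By Hoffman's circulation
theorem~\cite[Theorem~11.2]{Sch}, one exists provided that for each set $W$ of
vertices, the least permitted values into $W$ along the edges of $\partial W$
have sum at most $0$.

We may assume that $W$ consists of internal vertices, since the other case
follows on replacing $W$ and every $V_i$ by its complement. We may also assume
that $W$ is nonempty and connected. Call an edge of $\partial W \cap F_i$ a
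\emph{mark}, of index $i$, if its $W$-endpoint is in $V_i$, and give it weight
$1 + \theta_i$. Hoffman's condition says that the total weight of the marks is
at most $|\partial W| = |W| + 2$.

Link two marks if their $W$-endpoints are at distance at most $16$, and
consider the resulting connected classes. All marks in a class have the same
index. For a class of $\mu$ marks, let $U$ be the set of vertices of $W$
within distance $8$ of their $W$-endpoints. Then $U$ is connected, so
$2\mu \leq |U| + 2$ by Lemma~\ref{lemma:half}. This proves the condition when
there is at most one class.

Suppose there are several classes. Their sets $U$ are disjoint, and each has
at least $9$ elements because $W$ is connected. A class with $\mu = 1$ has
weight at most $2$. A class with $\mu \geq 2$ has weight $5\mu/3$, which is at
most $9$ if $\mu \leq 5$ and at most $2\mu - 2$ if $\mu \geq 6$. In every case
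the weight is at most $|U|$, so the total is at most $|W|$.
\end{proof}

\begin{cor} \label{cor:variation}
In the situation of Proposition~\ref{propn:flow}, suppose that
$p_i = |\partial V_i| \geq 1$, and let $\ell_i \geq 0$. Let $Y$ be a real
function on the vertices that agrees on the leaves with
$\sum_i \ell_i 1_{V_i}$, up to an additive constant. Then
\[
\sum_{\text{edges } ww'} |Y(w) - Y(w')|
\geq
\sum_i \ell_i \Bigl( 1 + \frac{p_i - 1}{3} - 2|\partial V_i \setminus F_i| \Bigr).
\]
\end{cor}

\begin{proof}
Let $g$ be the flow just constructed. The left-hand side is at least
$\sum g(w, w')(Y(w') - Y(w))$. This sum depends only on the values of $Y$ at
the leaves, and is unchanged by adding a constant. It therefore equals the sum
over $i$ of $\ell_i$ times the net flow into $V_i$. That net flow is at least
$\theta_i p_i - 2|\partial V_i \setminus F_i|$, and
$\theta_i p_i \geq 1 + (p_i - 1)/3$.
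\end{proof}

\section{Binary trees}
\label{sec:binary}

Here we recall the extremal tree of Borchers and Du~\cite{BoDu}, state their
counting estimates in the form that we need, and map the tree into $\ell_1^d$.

Let $T$ be the complete rooted binary tree of depth $n \geq 1$, and write
$|u|$ for the depth of a vertex $u$. Its \demph{height} $h(u)$ is $0$ if $u$
is a leaf and $2^{-|u|}$ otherwise. Give the edge above a non-root vertex $u$
a length $\ell(u)$ equal to the difference in height of its endpoints. Then
\begin{equation} \label{eq:ell}
2^{-|u|} \leq \ell(u) \leq 2^{1 - |u|}.
\end{equation}

Let $S$ be a set of at least two leaves, and $T_S$ the smallest subtree
containing $S$. Its highest vertex is its \demph{top}. A \demph{fork} is a
vertex with two children in $T_S$. Write $H(S)$ for the height of the top, and
$F(S)$ for the sum of the heights of the forks. The length of $T_S$ is
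$F(S) + H(S)$: start with one path from the top to a leaf, and add one
descending path at each fork. In particular, the set of all leaves has $F = n$
and $H = 1$, so $T$ has length $n + 1$.

\begin{lemma} \label{lemma:count}
\begin{enumerate}
\item \label{part:small}
If $|S| \leq k$ then $F(S) \leq \kappa(k) H(S)$.
\item \label{part:conn}
If $S_1, \ldots, S_p$ are the edges of a connected hypergraph on the set of
all leaves, each of size at least $2$, then $\sum_i F(S_i) \geq n$.
\item \label{part:single}
The heights of the vertices with exactly one child in $T_S$ sum to at most
$2H(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_j(S)$ be the number of vertices at depth $\min\{j, n\}$ lying on or
above an element of $S$. There are $c_j(S) - 1$ forks of depth less than $j$,
so
\[
F(S) = \sum_{j \geq 1} 2^{-j} (c_j(S) - 1).
\]
If the top has depth $j_0$ and $|S| \leq k$, then $c_j(S) = 1$ for
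$j \leq j_0$ and $c_{j_0 + j}(S) \leq \min\{2^j, k\}$ for $j \geq 1$. Since
$\sum_{j \geq 1} 2^{-j}(\min\{2^j, k\} - 1) = \kappa(k)$, this
proves~(\ref{part:small}).

For~(\ref{part:conn}), identify leaves having the same ancestor at depth
$\min\{j, n\}$. The hypergraph remains connected, so
$\sum_i (c_j(S_i) - 1) \geq 2^{\min\{j, n\}} - 1$. Multiplying by $2^{-j}$ and
summing over $j \geq 1$ gives the result.

For~(\ref{part:single}), each such vertex $v$ of $T_S$ has a child $v^*$
outside $T_S$, and $h(v) = 2 \cdot 2^{-|v^*|}$. The vertices $v^*$ are
pairwise incomparable descendants of the top, so $\sum 2^{-|v^*|} \leq H(S)$.
\end{proof}

Reusing coordinates for distant edges is a standard way to embed trees in few
dimensions; see, for instance, Lee, de Mesmay and Moharrami~\cite{LMM}. We use
the following version. Put $R = \lfloor \log_2 d \rfloor$, and assume that
$R \geq 1$.

\begin{lemma} \label{lemma:colour}
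The non-root vertices of $T$ can be coloured with $d$ colours so that whenever
$u \neq u'$ have the same colour and $|u'| \leq |u|$, their lowest common
ancestor has depth at most $|u| - R$.
\end{lemma}

\begin{proof}
Colour greedily in order of depth. The earlier vertices whose colours $u$ must
avoid lie, together with $u$, in a binary subtree of depth at most $R - 1$.
There are fewer than $2^R \leq d$ of them.
\end{proof}

Fix such a colouring, with colours $1, \ldots, d$. Define a map $\varphi$ from
the vertices of $T$ to $\ell_1^d$ by sending the root to $0$ and, on passing
to a vertex $u$ of colour $a$ from its parent, adding $\ell(u)$ to the $a$th
coordinate.

\section{The ratio in high dimension}
\label{sec:high}

We show that $\varphi$ nearly preserves the Steiner length of every set $S$ of
leaves. It is essential that the error is a small multiple of the height of
$T_S$, which may be far less than its length.

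\begin{propn} \label{propn:embed}
Let $d \geq 2^{45}$, and let $S$ be a set of at least two leaves of $T$. Let
$N$ be a tree whose vertex set contains $S$, mapped into $\ell_1^d$ by an
extension of $\varphi|_S$. Then
\[
\len(N) \geq F(S) + \bigl(1 - 2^{43}/d\bigr) H(S).
\]
\end{propn}

\begin{proof}
By pruning, suppressing vertices of degree $2$ and inserting edges of length
zero, we may assume that $N$ is cubic with leaf set $S$. Write $H = H(S)$. In
this proof, $u$, $u'$, $v$ and $v'$ denote vertices of $T_S$ other than the
top.

\emph{Cuts.} Let $S_u$ be the set of elements of $S$ on or below $u$; it is a
nonempty proper subset of $S$. Let $V_u$ be a tight set in $N$ whose set of
leaves is $S_u$, chosen with as few vertices as possible. Put
\[
p_u = |\partial V_u| \geq 1, \qquad E = \sum_u \ell(u)(p_u - 1).
\]
For any sets $V$ and $V'$, both $|\partial(V \cap V')| + |\partial(V \cup V')|$
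and $|\partial(V \setminus V')| + |\partial(V' \setminus V)|$ are at most
$|\partial V| + |\partial V'|$. If $S_u \subseteq S_v$, the first inequality
shows that $V_u \cap V_v$ is tight, so $V_u \subseteq V_v$. If
$S_u \cap S_v = \emptyset$, the second shows that $V_u \setminus V_v$ is
tight, so $V_u \cap V_v = \emptyset$.

For a vertex $w$ of $N$, let $\pi(w)$ be the deepest $u$ with $w \in V_u$, or
the top if there is none. Then $w \in V_u$ if and only if $\pi(w)$ is on or
below $u$. For an edge $e = ww'$ of $N$, let $\pi(e)$ be the path in $T_S$
from $\pi(w)$ to $\pi(w')$. Thus $e \in \partial V_u$ if and only if $\pi(e)$
contains the edge above $u$.

\emph{Collisions.} Say that a pair $(u, e)$ with $e \in \partial V_u$
\emph{collides} if there exist $u' \neq u$ of the same colour, with
$|u'| \leq |u|$, and an edge $e' \in \partial V_{u'}$ within distance $16$ of
$e$. Let $D$ be the sum of $\ell(u)$ over all colliding pairs $(u, e)$. Let
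$F_u$ be the set of $e \in \partial V_u$ such that $(u, e)$ does not collide.

For each colour $a$, the sets $F_u$ with $u$ of colour $a$ satisfy the
hypothesis of Proposition~\ref{propn:flow}. On $S$, the $a$th coordinate of
$\varphi$ differs by a constant from $\sum \ell(u) 1_{V_u}$, summed over those
$u$. Apply Corollary~\ref{cor:variation} and add over the colours. Since
$\sum_u \ell(u)$ is the length of $T_S$, we obtain
\begin{equation} \label{eq:main}
\len(N) \geq F(S) + H + E/3 - 2D.
\end{equation}

\emph{Passes.} A \emph{pass} is a triple $(v, v', g)$ in which $v'$ is a child
of $v$ and $g \in \partial V_v \cap \partial V_{v'}$. Give it weight
$2^{-|v|}$, and let $Q$ be the total weight of the passes.

For given $v$ and $v'$ there are at most $\min\{p_v, p_{v'}\}$ passes. If $v$
is a fork and $p_v = p_{v'} = 1$ then there are none, because $V_{v'}$ is a
nonempty proper subset of $V_v$, so the two cannot be bounded by the same
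single edge. Hence the number of passes is at most $(p_v - 1) + (p_{v'} - 1)$
if $v$ is a fork, and at most one more than this otherwise.
By~\eqref{eq:ell}, $2^{-|v|}$ is at most $\ell(v)$ and at most $2\ell(v')$.
Using Lemma~\ref{lemma:count}(\ref{part:single}), we deduce that
\begin{equation} \label{eq:Q}
Q \leq 4E + 2H.
\end{equation}

\emph{Charging collisions to passes.} Let $(u, e)$ collide, with $(u', e')$ as
in the definition. Some path in $N$ with at most $18$ edges begins with $e$
and ends with $e'$. The images of these edges under $\pi$ form a connected
subgraph of $T_S$ containing $u$ and $u'$. By Lemma~\ref{lemma:colour}, it
contains the $R$ consecutive edges above $u$.

Among the highest $19$ of these $R$ edges, two lie in $\pi(g)$ for the same
edge $g$ of the path. As $\pi(g)$ is itself a path, it contains two
consecutive ones. This gives a pass $(v, v', g)$ with
$|u| \geq |v| + R - 18$ and with $g$ within distance $16$ of $e$. Charge
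$\ell(u)$ to this pass.

Given a pass $(v, v', g)$, there are fewer than $2^{19}$ edges $e$ within
distance $16$ of $g$. For each of them, there are at most two vertices $u$ of
any given depth with $e \in \partial V_u$. So by~\eqref{eq:ell}, the total
charge to the pass is at most
\[
2^{19} \sum_{j \geq |v| + R - 18} 2 \cdot 2^{1 - j} = 2^{40 - R} \, 2^{-|v|}.
\]
Thus $D \leq 2^{40 - R} Q$. Combining this with~\eqref{eq:main}
and~\eqref{eq:Q},
\[
\len(N) \geq F(S) + \bigl(1 - 2^{42 - R}\bigr) H
+ \bigl(\tfrac{1}{3} - 2^{43 - R}\bigr) E.
\]
The result follows, since $R \geq 45$ and $2^{-R} \leq 2/d$.
\end{proof}

\begin{thm} \label{thm:high}
There is an absolute constant $C$ such that for all $d \geq 1$ and $k \geq 2$,
\[
\Bigl(1 - \frac{C}{d}\Bigr) \frac{1}{\kappa(k)}
\leq \eps_k(\ell_1^d) \leq \frac{1}{\kappa(k)}.
\]
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{thm:BD}. Take $C = 2^{45}$. The lower bound is
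trivial for $d < C$, so assume that $d \geq C$.

Proposition~\ref{propn:embed}, applied to pairs, shows that $\varphi$ is
injective on the leaves of $T$. Identify the set of leaves with its image $P$.
Then $T$, mapped by $\varphi$, is a Steiner tree for $P$, so
$\smt(P) \leq n + 1$.

Let $N$ be a $k$-restricted Steiner tree for $P$, and let $S_1, \ldots, S_p$
be the sets of terminals of its full components. They are the edges of a
connected hypergraph on $P$. Applying Proposition~\ref{propn:embed} to each
full component, and then
Lemma~\ref{lemma:count}(\ref{part:small}, \ref{part:conn}), gives
\begin{align*}
\len(N)
&\geq \sum_i \Bigl( F(S_i) + \Bigl(1 - \frac{C}{d}\Bigr) H(S_i) \Bigr) \\
&\geq \Bigl( 1 + \frac{1 - C/d}{\kappa(k)} \Bigr) \sum_i F(S_i)
\geq \Bigl( 1 + \frac{1 - C/d}{\kappa(k)} \Bigr) n.
\end{align*}
Divide by $n + 1$ and let $n \to \infty$.
\end{proof}

\begin{thebibliography}{99}
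\small

\bibitem{BeRa}
P.~Berman and V.~Ramaiyer.
\newblock Improved approximations for the Steiner tree problem.
\newblock {\em Journal of Algorithms}, 17:381--408, 1994.

\bibitem{BoDu}
A.~Borchers and D.-Z. Du.
\newblock The $k$-Steiner ratio in graphs.
\newblock {\em SIAM Journal on Computing}, 26:857--869, 1997.

\bibitem{BDGW}
A.~Borchers, D.-Z. Du, B.~Gao, and P.-J. Wan.
\newblock The $k$-Steiner ratio in the rectilinear plane.
\newblock {\em Journal of Algorithms}, 29:1--17, 1998.

\bibitem{BGRS}
J.~Byrka, F.~Grandoni, T.~Rothvo{\ss}, and L.~Sanit\`a.
\newblock Steiner tree approximation via iterative randomized rounding.
\newblock {\em Journal of the ACM}, 60(1): article 6, 2013.

\bibitem{DZF}
D.-Z. Du, Y.~Zhang, and Q.~Feng.
\newblock On better heuristic for Euclidean Steiner minimum trees.
\newblock In {\em Proceedings of the 32nd Annual Symposium on Foundations of
Computer Science}, pages 431--439, 1991.

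\bibitem{GrHw}
R.~L. Graham and F.~K. Hwang.
\newblock Remarks on Steiner minimal trees.
\newblock {\em Bulletin of the Institute of Mathematics, Academia Sinica},
4:177--182, 1976.

\bibitem{Hwa}
F.~K. Hwang.
\newblock On Steiner minimal trees with rectilinear distance.
\newblock {\em SIAM Journal on Applied Mathematics}, 30:104--114, 1976.

\bibitem{LMM}
J.~R. Lee, A.~de~Mesmay, and M.~Moharrami.
\newblock Dimension reduction for finite trees in $\ell_1$.
\newblock {\em Discrete and Computational Geometry}, 50:977--1032, 2013.

\bibitem{Lei}
T.~Leinster.
\newblock Integral geometry for the 1-norm.
\newblock {\em Advances in Applied Mathematics}, 49:81--96, 2012.

\bibitem{Sch}
A.~Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, Berlin, 2003.

\bibitem{SeSt}
C.~Semple and M.~Steel.
\newblock {\em Phylogenetics}.
\newblock Oxford University Press, Oxford, 2003.

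\bibitem{Zel}
A.~Z. Zelikovsky.
\newblock An $11/6$-approximation algorithm for the network Steiner problem.
\newblock {\em Algorithmica}, 9:463--470, 1993.

\end{thebibliography}

\end{document}
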